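# Cycle integrals of meromorphic modular forms: universal denominators and totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwagenscheidt proved that certain combinations of meromorphic modular forms with poles at CM points have rational cycle integrals. We show that the denominators divide 12, independently of the weight, level, twist and geodesic. We also extend the rationality theorem to all periods on Shimura curves over any totally real field. This gives a higher weight Gross–Kohnen–Zagier theorem for period classes.

## 1. Introduction

### 1.1. Previous results

For $d<0$ let $f_{k,d}(z)=\pi^{-1}|d|^{k-1/2}\sum_x x(z)^{-k}$, summed over the positive definite integral quadratic polynomials of discriminant $d$. For an integral form $A$ of non-square discriminant $D>0$ put $\mathcal C_A(f)=\int_{\Gamma_A\backslash S_A}f(z)A(z)^{k-1}dz$.

Alfes-Neumann–Bringmann–Schwagenscheidt [ABS] and Löbrich–Schwagenscheidt [LS] proved rationality for suitable combinations of geodesics. The best result I know for individual geodesics is that of the source paper [S]: if $k\ge3$ is odd and $g\in M^!_{3/2-k}$ has rational principal part, then
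$$\mathcal C_A\Big(\sum_{d<0}a_g(d)f_{k,d}\Big)\in\mathbb Q .$$
A version with level and twist, for all $k\geq 2$, is sketched in [S, §5]. No bound on the denominators is given. The formula in [S] involves a mock theta function of Li–Schwagenscheidt [LiS] that changes with $A$.

Later, Alfes–Depouilly–Kiefer–Schwagenscheidt [ADKS] treated combinations of traces on Hilbert modular surfaces, where the quadratic space is still defined over $\mathbb Q$. Over totally real fields, the weight two analogue of Theorem 2 below is the Gross–Kohnen–Zagier theorem of Yuan–Zhang–Zhang [YZZ]; see also Bruinier [B]. Over $\mathbb Q$, a higher weight analogue was studied numerically by Hopkins [H]. This account is from memory, as I could not search the literature.

### 1.2. New results

**Theorem 1.** *Let $k\ge3$ be odd and let $g\in M^!_{3/2-k}$ have integer Fourier coefficients. For every integral $A$ of non-square discriminant $D>0$,*
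$$\frac{6}{\gcd(6,D-1)}\;\mathcal C_A\Big(\sum_{d<0}a_g(d)f_{k,d}\Big)\in\mathbb Z .$$
*For any $k\ge2$, level and twist, the cycle integrals of [S, Theorem 5.1] lie in $\frac1{12}\mathbb Z$ when $g$ has integer coefficients.*

We now describe the general setting. Let $F$ be a totally real field with embeddings $\iota_1,\dots,\iota_n$. A subscript $j$ denotes the image under $\iota_j$. Let $(V,Q)$ be a ternary quadratic space over $F$, with $(x,x)=2Q(x)$. Assume that $V_1=V\otimes_{\iota_1}\mathbb R$ has signature $(1,2)$ and that $V_2,\dots,V_n$ are positive definite.

Identify $V_1$ with the real polynomials $x(z)$ of degree at most 2, with $Q=-\mathrm{disc}/4$. For definite $x$, let $\operatorname{sgn}(x)$ be the sign of its leading coefficient. Define the isotropic vector $Z(z)\in V_1\otimes\mathbb C$ by $(x,Z(z))=x(z)$. Let $\Gamma\subset \mathrm{SO}(V)$ be an arithmetic group whose image in $\mathrm{SO}(V_1)$ lies in the identity component $\mathrm{PSL}_2(\mathbb R)$.

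Fix integers $\mathbf k=(k_1,\dots,k_n)$ with $k_1\ge2$ and all $k_j\ge1$. Put $r_j=k_j-1$ and $r=r_1$. Let $E$ be the number field fixed by those automorphisms of $\mathbb C$ whose permutation of the $\iota_j$ preserves $\mathbf k$. Thus $E=\mathbb Q$ for parallel weight, and $E=\iota_1(F)$ for $\mathbf k=(k,1,\dots,1)$.

Let $\mathcal W$ be the space of complex polynomials on $\prod V_j$ that are harmonic and homogeneous of degree $r_j$ in the $j$-th variable. As a space of functions on $V$, it is stable under $\mathrm{Aut}(\mathbb C/E)$. Its $E$-valued members therefore form an $E$-structure $\mathcal W_E$.

Let $S(V)$ be the space of functions on $V$ that are supported on a lattice and periodic under a lattice. For totally positive $m\in F$, $\phi\in S(V)$ and $h\in\mathcal W$, put
$$\omega_{m,\phi}(h)=\frac{(4m_1)^{r+1/2}}{2\pi\binom{2r}{r}}\sum_{Q(x)=m}\phi(x)\operatorname{sgn}(x)\,\frac{h(Z(z),x_2,\dots,x_n)}{x(z)^{r+1}}\,dz .$$
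The components $x_2,\dots,x_n$ are bounded, so this is majorized by finitely many Poincaré series of weight $2k_1\ge4$. It converges absolutely and locally uniformly away from its poles. If $\phi$ is $\Gamma$-invariant, then $\gamma^*\omega_{m,\phi}(h)=\omega_{m,\phi}(h\circ\gamma)$ for $\gamma\in\Gamma$.

For $A\in V$ define
$$D=-4Q(A),\qquad b(x)=2(x,A),\qquad y(x)=DQ(x)+b(x)^2/4,$$
$$P_r(b,y)=\sum_i\binom r{2i}\binom{2i}{i}b^{r-2i}y^i,\qquad h_A(x)=\prod_jP_{r_j}\big(b(x)_j,y(x)_j\big).$$
Here $P_r$ is a homogenized Legendre polynomial, and $h_A\in\mathcal W_E$ is the zonal harmonic with axis $A$. Its first factor takes the value $\binom{2r}rA(z)^r$ at $Z(z)$.

If $\gamma\in\Gamma$ is hyperbolic and fixes $A\neq0$, set
$$\mathcal C_{\gamma,A}(\omega)=\int_{z_0}^{\gamma z_0}\omega(h_A),$$
integrating along the axis of $\gamma$. If poles lie on the axis, we take the principal value: the mean over the paths passing to their left and to their right. For $F=\mathbb Q$ this recovers the integrals of [S].

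Cusp forms of type $V$, meaning Hilbert cusp forms for the Weil representation on $S(V)$, are defined in §2. A **relation** is a finite family $(\phi_m)_{m\gg0}$ of $E$-valued, $\Gamma$-invariant elements of $S(V)$ such that
$$\sum_m c_H(m,\phi_m)=0$$
for the Fourier coefficients of every cusp form $H$ of type $V$ and weight $\mathbf k+\frac12$. For $F=\mathbb Q$, the rational principal parts in [S] are relations by the residue theorem.

**Theorem 2.** *Let $(\phi_m)$ be a relation and $\omega=\sum_m\omega_{m,\phi_m}$.*

*(a) Every cycle integral $\mathcal C_{\gamma,A}(\omega)$ lies in $E$.*

*(b) The class $[\omega]\in H^1(\Gamma,\mathrm{Hom}_E(\mathcal W_E,\mathbb C/E))$ of the cocycle $\gamma\mapsto\int_{z_0}^{\gamma z_0}\omega$ vanishes. Thus all periods of $\omega$ over cycles with coefficients in $\mathcal W_E$ lie in $E$.*

*(c) For every $E$-valued $\Gamma$-invariant $\phi$, the series $\sum_{m\gg0}[\omega_{m,\phi}]\,\mathbf q^m$ is a cusp form of weight $\mathbf k+\frac12$. Precisely, it is a finite sum $\sum_i\eta_iH_i(\phi)$, where the $\eta_i$ are cohomology classes, the $H_i$ are cusp forms of type $V$, and the $H_i(\phi)$ have coefficients in $E$.*

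The theorem of [S] is part (a) for $F=\mathbb Q$. For $F\ne\mathbb Q$, Koecher's principle rules out the forms with poles at the cusps on which that proof relies.

**Theorem 3.** *Let $F=\mathbb Q$, $k\ge2$, and let $L\subset V$ be an even $\Gamma$-stable lattice. Let $g$ be weakly holomorphic of weight $\frac32-k$ for $\bar\rho_L$, with integer coefficients $c_g(m,x)$. View these as functions of $x\in V$ supported on $L'$, and assume they are $\Gamma$-invariant. Put $\omega_g=\sum_{m>0}\omega_{m,c_g(-m,\cdot)}$. If $b$ and $y$ are integer-valued on $L'$, then*
$$\frac{12}{\gcd(12,D+(-1)^k)}\;\mathcal C_{\gamma,A}(\omega_g)\in\mathbb Z .$$

Theorem 3 includes compact Shimura curves over $\mathbb Q$. I do not claim that the constants 6 and 12 are optimal.

**Method and credit.** We identify the generating series of the cycle integrals with a Bergman projection, and use no regularized theta lift. The bracket of Hecke's theta series with a mock theta function comes from [S], which follows Bruinier–Ehlen–Yang. Holomorphic projection of such products was used by Imamoğlu–Raum–Richter and by Mertens. The error function kernels are due to Zwegers. Multiplying and then dividing by theta series is an idea from [YZZ].

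## 2. Conventions and standard facts

For $\tau=u+iv\in\mathbb H^n$ write $\mathbf q^m=\exp(2\pi i\sum m_j\tau_j)$ and $\partial_j=\frac1{2\pi i}\partial/\partial\tau_j$. Let $\widetilde G$ be the double cover of $\mathrm{SL}_2(F)$ defined by square roots of $\prod(c_j\tau_j+d_j)$.

For a quadratic space $X$ over $F$, the Weil representation is a right action $\phi\mapsto\phi|\xi$ of $\widetilde G$ on $S(X)$. It commutes with $\mathrm O(X)$ and is compatible with $S(X\oplus X')=S(X)\otimes S(X')$. Each $\phi$ is fixed by a congruence subgroup. The matrix $T_a=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ acts by multiplication by $e^{2\pi i\operatorname{tr}(aQ(x))}$, and the Weyl element acts by a multiple of the Fourier transform. For even $\dim X$ the action factors through $\mathrm{SL}_2(F)$.

A **form of type $X$** and weight $\kappa$ is a linear map $H:S(X)\to C^\infty(\mathbb H^n)$ such that
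$$H(\phi)|_\kappa\xi=H(\phi|\xi)\qquad(\xi\in\widetilde G).$$
It is a **cusp form** if $H(\phi)=\sum_{m\gg0}c_H(m,\phi)\mathbf q^m$ for every $\phi$. For $F=\mathbb Q$, evaluating a form of type $X$ on the cosets in $L'/L$ gives a vector-valued form for $\rho_L$.

A **kernel of degree $\mu$** on a real quadratic space is a function $v^{-\mu/2}p(\sqrt v\,x)$ such that $pe^{-2\pi Q}$ is a Schwartz function and $(x\cdot\nabla-\Delta/4\pi)p=\mu p$. Here $\Delta$ is the Laplacian of the bilinear form. Homogeneous harmonic polynomials on a positive definite space are examples.

**(T)** (Weil [W], Vignéras [V].) If $p_j$ is a kernel of degree $\mu_j$ on $X_j$ for each $j$, then $\phi\mapsto\sum_x\phi(x)\prod_jp_j(x_j,v_j)\,\mathbf q^{Q(x)}$ is a form of type $X$ and weight $(\mu_j+\frac12\dim X)_j$.

**(G)** (Shimura [Sh, §1].) Let $f$ be a holomorphic Hilbert modular form of weight $\kappa\in\mathbb Z^n$ on $\Gamma(N)$. Let $\sigma\in\mathrm{Aut}(\mathbb C)$ preserve $\kappa$ and raise $N$-th roots of unity to the power $t$. Applying $\sigma$ to the Fourier coefficients gives a form $f^\sigma$ of the same weight and level. Moreover $(f|\xi)^\sigma=f^\sigma|\xi'$ whenever $\xi,\xi'\in\mathrm{SL}_2(\mathcal O_F)$ satisfy
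$$\xi=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \xi'\equiv\begin{pmatrix}a&tb\\t^{-1}c&d\end{pmatrix}\pmod N .$$

**(B)** (Bergman projection; see [HKZ, Ch. 1] for the disc model.) Let $\kappa>1$ and $\mathcal L=L^1(\mathbb H,|\tau+i|^{-\kappa}v^{\kappa-2}du\,dv)$. This space is stable under the weight $\kappa$ action. The operator
$$\Pi f(\tau_0)=\frac{\kappa-1}{4\pi}\int_{\mathbb H}f(\tau)\Big(\frac{\tau_0-\bar\tau}{2i}\Big)^{-\kappa}v^{\kappa-2}du\,dv\qquad(f\in\mathcal L)$$
commutes with that action and fixes the holomorphic members of $\mathcal L$. It sends $a(v)q^m\in\mathcal L$ to $0$ if $m\le0$, and otherwise to
$$q^m\,\frac{(4\pi m)^{\kappa-1}}{\Gamma(\kappa-1)}\int_0^\infty a(v)e^{-4\pi mv}v^{\kappa-2}dv. \tag{1}$$

## 3. Two indefinite theta series

Fix $\gamma$ and $A$. Then $D_1>0$, and $D_j<0$ for $j\ge2$. After conjugating in $\mathrm{PSL}_2(\mathbb R)$ and possibly inverting $\gamma$, we may assume that $A(z)=\sqrt{D_1}\,z$ and that $\gamma$ moves the imaginary axis upwards.

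Write $V=I\oplus B$ with $B=FA$ and $I=A^\perp$. The function $b$ is a coordinate on $B$, in which $Q=-b^2/4D$. If $Y$ is the $I$-component of $x$, then $y(x)=DQ(Y)$. If also $Q(x)_1>0$, then $\operatorname{sgn}x=\operatorname{sgn}Y$. Write $r_j=2s_j+\nu_j$ with $\nu_j\in\{0,1\}$.

For real $b$ define
$$\beta_0(b,v)=\operatorname{sgn}(b)\operatorname{erfc}\big(|b|\sqrt{\pi v/D_1}\big),\qquad \beta_1(b,v)=b\beta_0(b,v)-\tfrac1\pi\sqrt{D_1/v}\;e^{-\pi vb^2/D_1}.$$
For $b\ne0$ we have
$$\beta_\nu(b,v)=\frac1\pi\int_{\mathbb R}\frac{(iw)^\nu}{b-iw}\,e^{-\pi v(b^2+w^2)/D_1}dw. \tag{2}$$
Indeed, for $\nu=0$ both sides have the same $v$-derivative and vanish as $v\to\infty$. The case $\nu=1$ follows from $\frac{iw}{b-iw}=\frac b{b-iw}-1$. At $b=0$, the function $\beta_\nu$ and its $v$-derivatives are the means of their one-sided limits.

**Lemma 4.** *Consider a real plane with $Q=u_0t^2-b^2/4D_1$, where $u_0>0$. Let $\epsilon\neq1$ lie in the identity component of its orthogonal group, and put $\Sigma(x)=\operatorname{sgn}b(x)-\operatorname{sgn}b(\epsilon x)$. For a linear form $\lambda=\alpha t+\alpha'b$ put $\beta_\lambda(x,v)=\alpha t\beta_0(b,v)+\alpha'\beta_1(b,v)$. Then*
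$$\Sigma(x)-\beta_0(b(x),v)+\beta_0(b(\epsilon x),v), \tag{3}$$
$$\Sigma(x)\lambda(\epsilon x)-\beta_{\lambda\circ\epsilon}(x,v)+\beta_\lambda(\epsilon x,v) \tag{4}$$
*are kernels of degree $0$ and $1$ respectively. On the support of $\Sigma$ we have $Q(x)\ge c\|x\|^2$ for some $c>0$.*

*Proof.* If $x\ne0$ and $Q(x)\le0$, then $b(x)$ and $b(\epsilon x)$ are nonzero and have the same sign. So $Q$ is positive on the nonzero points of the closed cone $b(x)b(\epsilon x)\le0$. This proves the last claim.

The functions $\mathcal E_\nu(b)=\operatorname{sgn}(b)b^\nu-\beta_\nu(b,1)$ are smooth, with $\mathcal E_0=\operatorname{erf}(b\sqrt{\pi/D_1})$ and $\mathcal E_1'=\mathcal E_0$. They satisfy
$$b\mathcal E_\nu'+\tfrac{D_1}{2\pi}\mathcal E_\nu''=\nu\mathcal E_\nu .$$
Put $\mathcal E_\lambda=\alpha t\mathcal E_0+\alpha'\mathcal E_1$. At $v=1$, (3) equals $\mathcal E_0(b(x))-\mathcal E_0(b(\epsilon x))$, and (4) equals $\mathcal E_{\lambda\circ\epsilon}(x)-\mathcal E_\lambda(\epsilon x)$. Both are therefore smooth and solve the required equation. The scaling in $v$ is immediate.

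After multiplication by $e^{-2\pi Q}$, each term of (3) and (4) has Gaussian decay, as do its derivatives off the two lines $b(x)b(\epsilon x)=0$. For the first term this follows from the last claim. For the others it follows from the factor $e^{-\pi b^2/D_1}$ in $\beta_\nu$. ∎

For $\phi\in S(I)$, choose $\ell\geq1$ such that $\gamma^\ell$ fixes $\phi$, and put
$$\vartheta(\phi)=\frac1{2\ell}\sum_{Y\in\langle\gamma^\ell\rangle\backslash I,\ Q(Y)\gg0}\operatorname{sgn}(Y)\phi(Y)\mathbf q^{Q(Y)}.$$
This does not depend on $\ell$. For $F=\mathbb Q$ it is Hecke's series.

**Lemma 5.** *$\vartheta$ is a cusp form of type $I$ and weight $(1,\dots,1)$.*

*Proof.* Apply (T) with the kernel (3) for $\epsilon=\gamma^\ell$ at the first place, and the kernel $1$ elsewhere. The two $\beta_0$-sums converge absolutely and cancel. The sum of $\Sigma$ over the orbit of $Y$ telescopes. It equals $\pm2\operatorname{sgn}Y$, with a fixed sign, if $Q(Y)_1>0$, and it equals $0$ otherwise. ∎

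Choose a positive integer $u_0$ such that $u_0D$ is not a square in $F$, and let $U=(F,u_0t^2)$. For $\psi\in S(U)$ and $\chi\in S(B)$ put
$$\theta(\psi)=\sum_{t\in F}\psi(t)\prod_jt_j^{1-\nu_j}\,\mathbf q^{u_0t^2},\qquad R(\chi)=\sum_{b\in F}\chi(b)\,\beta_{\nu_1}(b_1,v_1)\prod_{j\ge2}b_j^{\nu_j}\,\mathbf q^{-b^2/4D}.$$
By (T), $\theta$ has type $U$ and weight $(\frac32-\nu_j)_j$. The functions $\theta(\psi)$ have **no common zero**, because $\theta(1_{1+N\mathcal O_F})\to\mathbf q^{u_0}$ pointwise as $N\to\infty$.

**Proposition 6.** *There is a linear map $M$ from $S(B\oplus U)$ to convergent series $\sum_{m\gg0}c(m)\mathbf q^m$ such that $M-R\otimes\theta$ is a form of type $B\oplus U$ and weight $(2,\dots,2)$. It sends $E$-valued functions to series with coefficients in $E$.*

*Proof.* The space $X=B\oplus U$ is similar to the norm form of $F(\sqrt{u_0D})$, a field with exactly two real places. By Dirichlet's theorem this field has a unit of relative norm one and infinite order. Its square $\epsilon_0$ acts on $X_1$ with positive eigenvalues different from $1$, and on the other $X_j$ by rotations. Given $\phi\in S(X)$, choose a positive power $\epsilon$ of $\epsilon_0$ that fixes $\phi$.

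No eigenvalue of $\epsilon$ on $\mathcal P=\bigotimes_jX_j^*$ has absolute value one. Hence there is a unique $\lambda\in\mathcal P$ with
$$\lambda\circ\epsilon-\lambda=\lambda_0:=\prod_jt_j^{1-\nu_j}b_j^{\nu_j}.$$
The members of $\mathcal P$ that are $E$-valued on $X$ form a finite-dimensional $\epsilon$-stable $E$-space containing $\lambda_0$. On it $\epsilon-1$ is injective, hence bijective. So $\lambda$ is $E$-valued. Put
$$M(\phi)=\sum_{x\in X}\phi(x)\Sigma(x_1)\lambda(\epsilon x)\mathbf q^{Q(x)}.$$
By Lemma 4 this converges, its exponents are totally positive, and each coefficient is a finite sum.

If $\epsilon$ is replaced by $\epsilon^\ell$, the new solution $\lambda'$ satisfies $\lambda=\sum_{i=0}^{\ell-1}\lambda'\circ\epsilon^i$, and the new sign function is $\sum_{i=0}^{\ell-1}\Sigma\circ\epsilon^i$. Substituting $x\mapsto\epsilon^{-i}x$ shows that $M(\phi)$ is unchanged. So $M$ is well defined and linear.

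Extend $\lambda\mapsto\beta_\lambda$ to $\mathcal P$ by acting on the first tensor factor. Then (4) is a sum of products of kernels of degree one, and (T) applies. Since $\epsilon$ fixes $\phi$, the two $\beta$-sums combine to
$$-\sum_x\phi(x)\beta_{\lambda\circ\epsilon-\lambda}(x,v_1)\mathbf q^{Q(x)}=-(R\otimes\theta)(\phi).\qquad∎$$

Dividing by the functions $\theta(\psi)$, which have no common zero, we obtain in weight $(\nu_j+\frac12)_j$:
$$R(\chi)|\xi-R(\chi|\xi)\ \text{ is holomorphic for all }\xi\in\widetilde G. \tag{5}$$

## 4. The generating series of cycle integrals

For $\phi\in S(V)$ fixed by $\gamma^\ell$, put
$$C(m,\phi)=\frac1\ell\int_{z_0}^{\gamma^\ell z_0}\omega_{m,\phi}(h_A),\qquad \mathcal G(\phi)=\sum_{m\gg0}C(m,\phi)\mathbf q^m .$$
These are independent of $\ell$ and linear in $\phi$. Define
$$p_j(a,c)=\sum_{i=0}^{s_j}\binom{r_j}{2i}\binom{2i}i(D_ja)^i(-4D_jc)^{s_j-i}. \tag{6}$$
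Let $\{f,f'\}$ be the bidifferential operator obtained from $\prod_jp_j(a_j,c_j)$ by letting $a_j$ act as $\partial_j$ on $f$, and $c_j$ as $\partial_j$ on $f'$. We have
$$\binom{2s+\nu}{2i}\binom{2i}i=4^i\binom si\binom{s+\nu-1/2}{i}.$$
So the $j$-th factor is $(-4D_j)^{s_j}$ times the Rankin–Cohen bracket of order $s_j$ for the weights $1$ and $\nu_j+\frac12$. The operator is therefore equivariant, also on smooth functions, with values in weight $\mathbf k+\frac12$. We regard $\{\vartheta,R\}$ as a linear map on $S(V)=S(I)\otimes S(B)$.

**Proposition 7.** *Each $\mathcal G(\phi)$ converges on $\mathbb H^n$, and $\mathcal G+\{\vartheta,R\}$ is a form of type $V$ and weight $\mathbf k+\frac12$.*

*Proof.* Put $G=\{\vartheta,R\}$ and $\kappa=r+\frac32$, and let $\Pi$ act in the variable $\tau_1$. We show that $\Pi G=-\mathcal G$. It suffices to treat pure tensors $\phi$. In Steps 1 and 2 we work at the first place and drop the subscript 1.

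*Step 1: unfolding.* Let $x(z)=\alpha z^2+\alpha'z+\alpha''$ have norm $m>0$. Then $b=-\alpha'\sqrt D$, $y=D\alpha\alpha''$ and $4mD=4y-b^2$. On $z=it$ substitute $w=\sqrt D(\alpha t-\alpha''/t)$, so that $dt/t=|dw|/\sqrt{4y+w^2}$. This gives
$$\frac{(4m)^{r+1/2}}\pi\int_0^{i\infty}\frac{A(z)^r\,dz}{x(z)^{r+1}}=J(b,y):=\frac{(4y-b^2)^{r+1/2}}{\pi}\int_{\mathbb R}\frac{dw}{\sqrt{4y+w^2}\,(iw-b)^{r+1}}.$$
For $b=0$ the principal value is the mean of the limits $b\to0^\pm$. Unfolding now gives the absolutely convergent sum
$$C(m,\phi)=\frac1{2\ell}\sum_{x\in\langle\gamma^\ell\rangle\backslash V,\ Q(x)=m}\phi(x)\operatorname{sgn}(x)\,J(b_1,y_1)\prod_{j\ge2}P_{r_j}(b_j,y_j). \tag{7}$$

*Step 2: projecting one term.* Let $a>0$, $y=Da$, $b\neq0$ and $m=a-b^2/4D$. The function $e^{-\pi v(b^2+w^2)/D}q^{-b^2/4D}$ is an eigenfunction of $\partial$ with eigenvalue $w^2/4D$. So (2) and (6) give
$$\{q^a,\beta_\nu(b,v)q^{-b^2/4D}\}=\frac{q^m}\pi\int_{\mathbb R}\frac{P_r(iw,y)}{b-iw}\,e^{-\pi v(b^2+w^2)/D}dw .$$
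Its projection vanishes if $m\le0$. If $m>0$, then by (1) it equals
$$q^m\,\frac{(4y-b^2)^{r+1/2}}\pi\int_{\mathbb R}\frac{P_r(iw,y)}{(4y+w^2)^{r+1/2}}\,\frac{dw}{b-iw}. \tag{8}$$
The generating function $\sum_rP_r(\zeta,y)t^r=((1-\zeta t)^2-4yt^2)^{-1/2}$ and Taylor's formula give
$$\frac{P_r(\zeta,y)}{(4y-\zeta^2)^{r+1/2}}=\frac1{r!}\frac{d^r}{d\zeta^r}(4y-\zeta^2)^{-1/2}.$$
Integrating by parts $r$ times shows that (8) equals $-J(b,y)q^m$. The case $b=0$ follows by averaging the one-sided limits, with dominated convergence supplied by (9) below.

At a place $j\ge2$, the bracket contributes the factor $b_j^{\nu_j}p_j(a_j,-b_j^2/4D_j)=P_{r_j}(b_j,y_j)$. By (7), the termwise projection of $G(\phi)$ is thus $-\mathcal G(\phi)$.

*Step 3: convergence.* Fix $v_2,\dots,v_n$ and let $\mathbf i$ be a multi-index. The usual bound for cusp forms and Cauchy's estimates give $|\partial^{\mathbf i}\vartheta|\ll v_1^{-1/2-i_1}$.

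Let $R_b$ be the term of $R(\chi)$ with index $b$. From (2) we get, for some $c>0$,
$$|\partial^{\mathbf i}R_b|\ll v_1^{-i_1-\nu_1/2}\exp\Big(-cv_1b_1^2-c\sum_{j\ge2}b_j^2\Big). \tag{9}$$
Here we use $|w/(b_1-iw)|\le1$ if $2i_1+\nu_1>0$, and $\int|b_1|(b_1^2+w^2)^{-1}dw=\pi$ otherwise. Summing over the lattice of $b$'s,
$$\Big(\sum_b|\partial^{\mathbf i}R_b|^2\Big)^{1/2}\ll v_1^{-i_1-\nu_1/2}(1+v_1^{-1/4}).$$

Each frequency of $R$ comes from at most two values of $b$. By Parseval and Cauchy–Schwarz, the mean of $|G(\phi)|$ over a period torus in $u\in\mathbb R^n$ is
$$\ll v_1^{-(r+1)/2}(1+v_1^{-1/4}). \tag{10}$$
Each Fourier component of $G(\phi)$ is a sum over $b$. By Cauchy–Schwarz, (10) also bounds the sum of the absolute values of its terms.

Integrating the absolute value of the Bergman kernel horizontally leaves a weight $\ll v_1^{\kappa-2}(1+v_1)^{1-\kappa}$. The product of this weight with (10) is integrable on $(0,\infty)$: at $0$ it is $O(v_1^{r/2-5/4})$, and $r\ge1$.

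By Fubini, $G(\phi)(\cdot,\tau_2,\dots,\tau_n)\in\mathcal L$ for almost all $(\tau_2,\dots,\tau_n)$. Moreover, $\Pi G(\phi)$ is integrable on every period torus, and its Fourier coefficients may be computed termwise. Hence $C(m,\phi)e^{-2\pi\sum m_jv_j}$ is bounded in $m$ for each $v$. So $\mathcal G(\phi)$ converges, and $\Pi G(\phi)=-\mathcal G(\phi)$ almost everywhere.

*Step 4: modularity.* By (5) and Lemma 5, $G(\phi)|\xi-G(\phi|\xi)$ is holomorphic. By (B), it is killed by $1-\Pi$ for almost all $(\tau_2,\dots,\tau_n)$. Since $\Pi$ commutes with $\xi$, the function $(1-\Pi)G=G+\mathcal G$ satisfies the transformation law almost everywhere. By continuity it does so everywhere. ∎

## 5. Proofs of Theorems 3 and 1

Let $F=\mathbb Q$ and $\nu=\nu_1$. Since $b$ is integral on $L'$, we have $2A\in L$, and $D=-Q(2A)$ is a positive integer. Put $B_0=\mathbb Z\cdot2A$. The coordinate $b$ identifies $B_0'/B_0$ with $\mathbb Z/2D$. In this section write $R_l=R(1_{l+2D\mathbb Z})$ and
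$$\delta=12/\gcd(12,D+(-1)^k).$$
The next lemma uses the polar decomposition of meromorphic Jacobi forms, as in [Z] and [DMZ].

**Lemma 8.** *There are holomorphic series $M_l=\sum_cM_l(c)q^c$, for $l\in\mathbb Z/2D$, such that $(M_l-R_l)_l$ transforms with weight $\nu+\frac12$ for $\rho_{B_0}$. The exponents $c\in\mathbb Z-l^2/4D$ are bounded below, $\delta M_l(c)\in\mathbb Z$, and $M_{-l}=(-1)^{\nu+1}M_l$.*

*Proof.* Let $\mathfrak a_m\subset\mathbb Z$ be the ideal of values at $z=0$ of weak Jacobi forms of weight $0$ and index $m$ with integer coefficients. Gritsenko's forms $\phi_{0,1},\dots,\phi_{0,4}$ [G, §1] have integer coefficients and values $12,6,4,3$. Use $\mathfrak a_m\mathfrak a_{m'}\subset\mathfrak a_{m+m'}$ with the decompositions
$$5=1+4=2+3,\quad 6=3+3=2+4,\quad 7=3+4,\quad 8=4+4=2+6,$$
$$9=3+6=1+8,\quad 10=4+6,\quad 11=3+8,\quad 12=6+6=4+8.$$
Taking greatest common divisors shows that $\mathfrak a_5,\dots,\mathfrak a_{12}$ contain $12,2,12,3,4,6,12,1$ respectively. Hence $12/\gcd(12,m)\in\mathfrak a_m$ for all $m\ge0$. So there is a weak Jacobi form $\Psi_m$ of weight $0$ and index $m$, with $\Psi_m(\tau,0)=1$, whose denominators divide $12/\gcd(12,m)$.

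Put $\zeta=e^{2\pi iz}$ and $\Theta_l=\sum_{b\equiv l\,(2D)}q^{b^2/4D}\zeta^b$. Zwegers [Z, Proposition 3.5] proved that
$$\sum_{j\in\mathbb Z}\frac{2q^{Dj^2}\zeta^{2Dj}}{1-q^j\zeta e^{-2\pi iw}}-\sum_{b\in\mathbb Z}\Big(\operatorname{sgn}(b+\tfrac12)-\operatorname{erf}\big((b+\tfrac{2D\operatorname{Im}w}v)\sqrt{\tfrac{\pi v}D}\big)\Big)q^{-b^2/4D}e^{-2\pi ibw}\,\Theta_b$$
transforms as a Jacobi form of weight 1, with index $D$ in $z$ and $-D$ in $w$. Apply $(-\frac1{2\pi i}\partial_w)^\nu$ and set $w=0$. It follows that $\mathcal A_\nu-\sum_lR_l\Theta_l$ transforms with weight $1+\nu$ and index $D$, where
$$\mathcal A_0=\sum_jq^{Dj^2}\zeta^{2Dj}\frac{1+q^j\zeta}{1-q^j\zeta},\qquad \mathcal A_1=\sum_jq^{Dj^2}\zeta^{2Dj}\frac{2q^j\zeta}{(1-q^j\zeta)^2}.$$

We cancel the poles using the standard weak Jacobi forms
$$\phi_{-2,1}=(\zeta-2+\zeta^{-1})\prod_{j\ge1}\frac{(1-q^j\zeta)^2(1-q^j\zeta^{-1})^2}{(1-q^j)^4},\qquad \phi_{-1,2}=(\zeta-\zeta^{-1})\prod_{j\ge1}\frac{(1-q^j\zeta^2)(1-q^j\zeta^{-2})}{(1-q^j)^2}.$$
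Put $\mathcal B_0=\Psi_{D-1}\phi_{-1,2}/\phi_{-2,1}$ and $\mathcal B_1=-2\Psi_{D+1}/\phi_{-2,1}$. Then $\mathcal B_\nu$ is a meromorphic Jacobi form of weight $1+\nu$ and index $D$, with poles only at $z\in\mathbb Z\tau+\mathbb Z$.

Both $\mathcal A_\nu$ and $\mathcal B_\nu$ have parity $(-1)^{\nu+1}$ in $z$, and their leading terms at $z=0$ are opposite. So $\mathcal A_\nu+\mathcal B_\nu$ is holomorphic. It obeys the elliptic transformation law of index $D$, and hence equals $\sum_lM_l\Theta_l$ for certain $M_l$ of the stated parity.

The theta decomposition gives the transformation law of $(M_l-R_l)_l$. Expanding in $|q|<|\zeta|<1$ gives the claims on exponents and denominators. ∎

*Proof of Theorem 3.* Let $I_0=L\cap I$. By Proposition 7 and Lemma 8,
$$\mathcal G+\{\vartheta,(M_l)\}=\big(\mathcal G+\{\vartheta,R\}\big)+\{\vartheta,(M_l-R_l)\}$$
is weakly holomorphic of weight $k+\frac12$ for $\rho_{I_0\oplus B_0}$. Pair it with $g$, viewed as a form for the sublattice $I_0\oplus B_0\subset L$. The result is weakly holomorphic of weight 2 for $\mathrm{SL}_2(\mathbb Z)$, so its constant term vanishes.

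Let $W_l\in B$ be the vector with $b(W_l)=l$. We obtain the finite formula
$$\mathcal C_{\gamma,A}(\omega_g)=-\sum_{\substack{Y\in\langle\gamma\rangle\backslash I_0'\\ Q(Y)>0,\ \operatorname{sgn}Y=1}}\ \sum_{l\bmod 2D}\ \sum_c\ p_1(Q(Y),c)\,M_l(c)\,c_g(-Q(Y)-c,\,Y+W_l). \tag{11}$$
Two symmetries have removed the factor $1/2\ell$ in $\vartheta$. The summand is $\gamma$-invariant. Also $(Y,l)$ and $(-Y,-l)$ contribute equally, since $c_g(m,-x)=(-1)^rc_g(m,x)$ and $M_{-l}=(-1)^{r+1}M_l$.

In a nonzero term we have $Y+W_l\in L'$, so $DQ(Y)=y(Y+W_l)\in\mathbb Z$. Also $4Dc\in\mathbb Z$. By (6), $p_1(Q(Y),c)\in\mathbb Z$. Lemma 8 now gives the theorem. ∎

*Proof of Theorem 1.* For level $N$ and twist $\Delta$, put $N^*=N|\Delta|$. Take $L'$ to be the lattice of integral forms $x=[aN,b,c]$ with $Q=-\mathrm{disc}/4N^*$. Its dual $L$ is $\Delta L_N$ in the notation of [S]. The twisting map of Alfes–Ehlen [AE], used in [S, §5], has matrix entries $0,\pm1$ given by the genus character. It turns $g$ into a $\Gamma_0(N)$-invariant form for $\bar\rho_L$ with integer coefficients.

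Identify $x$ with the polynomial $x(z,1)/\sqrt{N^*}$. For an indefinite form $A_0\in L'$ take $A=N^*A_0$. The powers of $N^*$ cancel, so $\mathcal C_{\gamma,A}(\omega_g)$ is the integral of [S] when $\gamma$ is the appropriate generator of $\Gamma_{A_0}$.

Let $\langle\,,\rangle$ be the bilinear form with $\langle x,x\rangle=\mathrm{disc}(x)$. Then
$$b(x)=-\langle x,A_0\rangle,\qquad y(x)=\tfrac14\big(\langle x,A_0\rangle^2-\mathrm{disc}(x)\,\mathrm{disc}(A_0)\big).$$
Both are integers, because $\langle x,A_0\rangle$ is congruent modulo 2 to the product of the middle coefficients. Theorem 3 gives the bound 12.

Now let $N^*=1$ and let $k\geq3$ be odd. If $D$ is odd, then $D\equiv1\pmod 4$ and $\delta=6/\gcd(6,D-1)$. If $D$ is even, then $b$ is even on $L'$, so $4Dc$ is even in every nonzero term of (11). Since $\binom{2s_1}{s_1}$ is also even, $p_1(Q(Y),c)$ is even. So $\delta/2=6/\gcd(6,D-1)$ suffices. ∎

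*A check on the constants, not used in the proofs.* Take $k=3$, $A=z^2-3$ and $g=q^{-3}-56+\cdots$. Formula (11) only requires $2A\in L$, so we may apply it to $A/2$ and multiply by 4. It gives $\mathcal C_A(f_{3,-3})=56-50=6$. The series (7) begins $6.72-0.87+0.29-0.15+0.02$.

## 6. Proof of Theorem 2(a)

Fix $\sigma\in\mathrm{Aut}(\mathbb C/E)$. For a linear map $H$ from $S(X)$ to formal $\mathbf q$-series, define $H^\sigma$ by $H^\sigma(\phi^\sigma)=H(\phi)^\sigma$. The maps $\vartheta$, $\theta$ and $M$ of §3 are fixed by $\sigma$.

**Lemma 9.** *Let $\dim X$ be even, and let $H$ be a cusp form of type $X$ whose weight is integral and preserved by $\sigma$. Then $H^\sigma$ is a cusp form of the same type and weight.*

*Proof.* Convergence follows from (G). Put $T'_c=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. The group $\mathrm{SL}_2(F)$ is generated by $T_1'$ and the $T_a$ with $a\in F$. Equivariance under $T_a$ is immediate from the Fourier expansions.

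Given $\phi$, choose a lattice $\Lambda$, even for $\operatorname{tr}Q$, such that $\phi$ is a function on $\Lambda'/\Lambda$. The matrix $T'_c$ is the Weyl conjugate of $T_{-c}$. So for $c\in\mathbb Z$, the function $\phi|T_c'$ is the function on $\Lambda'/\Lambda$ given by
$$(\phi|T'_c)(x)=\frac1{|\Lambda'/\Lambda|}\sum_{w,x'\in\Lambda'/\Lambda}\phi(x')\,e^{2\pi i\operatorname{tr}((x-x',w)-cQ(w))}.$$
Take $N$ sufficiently divisible and $t$ as in (G). The substitution $w\mapsto t^{-1}w$ gives $(\phi|T'_t)^\sigma=\phi^\sigma|T'_1$. By (G),
$$H^\sigma(\phi^\sigma)|T_1'=(H(\phi)|T'_t)^\sigma=H(\phi|T_t')^\sigma=H^\sigma(\phi^\sigma|T_1').\qquad∎$$

**Lemma 10.** *Let $H$ be a linear map from $S(V)$ to formal series, each supported on the totally positive elements of a lattice. Let $e\ge1$. Suppose there is a cusp form $K$ of type $V\oplus U^e$ with $K(\phi\otimes\psi^{\otimes e})=H(\phi)\theta(\psi)^e$ for all $\phi,\psi$. Then $H$ is a cusp form of type $V$.*

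*Proof.* By cross-multiplication, the meromorphic function $H'(\phi)=K(\phi\otimes\psi^{\otimes e})/\theta(\psi)^e$ does not depend on the choice of $\psi$ with $\theta(\psi)\neq 0$. It is holomorphic because the $\theta(\psi)$ have no common zero. The transformation laws of $K$ and $\theta$ show that $H'$ has type $V$.

If $n>1$, the exponents of $H'(\phi)$ are zero or totally positive by Koecher's principle. If $n=1$, they are bounded below. In either case such formal series form an integral domain. Cancelling $\theta(\psi)^e$ gives $H'(\phi)=H(\phi)$. ∎

Choose an odd integer $e>\sum s_j$, and put
$$K(\phi,\psi)=\theta(\psi)^e\,\mathcal G(\phi)+\theta(\psi)^e\Big\{\vartheta,\frac{M(\,\cdot\otimes\psi)}{\theta(\psi)}\Big\}(\phi). \tag{12}$$
By the choice of $e$, the second summand is a polynomial in derivatives of $\vartheta$, $M$ and $\theta$. Thus $K$ is defined for all $\psi$, is holomorphic, and has totally positive exponents. It is linear in $\phi$ and homogeneous of degree $e$ in $\psi$.

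When $\theta(\psi)\neq0$ we have
$$K/\theta^e=\big(\mathcal G+\{\vartheta,R\}\big)+\{\vartheta,(M-R\otimes\theta)/\theta\}.$$
Propositions 6 and 7 therefore give $K(\phi,\psi)|\xi=K(\phi|\xi,\psi|\xi)$. This identity is polynomial in $\psi$, so it holds for all $\psi$.

Polarizing in $\psi$ makes $K$ a cusp form of type $V\oplus U^e$. This space has even dimension. The weight $(k_j+\frac12+e(\frac32-\nu_j))_j$ is integral and preserved by $\sigma$. By Lemma 9, $K^\sigma-K$ is a cusp form of the same type and weight.

If $\sigma\iota_j=\iota_{j'}$, then $\sigma$ carries $\partial_j$ to $\partial_{j'}$ and $D_j$ to $D_{j'}$, while $r_j=r_{j'}$. So $\sigma$ commutes with the bracket and fixes the second summand of (12). Therefore
$$(K^\sigma-K)(\phi\otimes\psi^{\otimes e})=\theta(\psi)^e\,(\mathcal G^\sigma-\mathcal G)(\phi).$$
By Lemma 10, **$\mathcal G^\sigma-\mathcal G$ is a cusp form of type $V$ and weight $\mathbf k+\frac12$.**

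The relation $(\phi_m)$ annihilates this cusp form. Since the $\phi_m$ are $E$-valued, the number $\mathcal C_{\gamma,A}(\omega)=\sum_mC(m,\phi_m)$ is fixed by $\sigma$. This holds for every $\sigma\in\mathrm{Aut}(\mathbb C/E)$, so the number lies in $E$. ∎

## 7. Proof of Theorem 2(b) and (c)

**The period class is well defined.** We claim that the $x$-term of $\omega_{m,\phi}(h)$ has integral $\phi(x)h(x)$ around its pole. As a functional of the first tensor factor of $h$, this integral is invariant under the stabilizer $\mathrm{SO}(2)$ of $x_1$. It is therefore a multiple of evaluation at $x_1$.

To find the multiple, test on the zonal harmonic with axis $x_1$. Its values at $Z(z)$ and $x_1$ are $\binom{2r}rx(z)^r$ and $(4m_1)^r$. Since $\oint dz/x(z)=2\pi\operatorname{sgn}(x)/\sqrt{4m_1}$, the claim follows.

For $E$-valued $\phi$ and $h$, integrals are thus independent of the path modulo $E$. So $c(\gamma)=\int_{z_0}^{\gamma z_0}\omega$ is a well-defined cocycle modulo $E$, and its class does not depend on $z_0$. If $\gamma$ is hyperbolic and fixes $A$, then $c(\gamma)(h_A)\equiv\mathcal C_{\gamma,A}(\omega)\pmod E$.

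The next lemma is a variant of the spanning results of Katok and of Goldman–Millson.

**Lemma 11.** *Let $c\in Z^1(\Gamma,\mathcal W_E^*)$ satisfy $c(\gamma)(h_A)=0$ whenever $\gamma$ is hyperbolic and fixes $A$. Then $c$ is a coboundary.*

*Proof.* Being a coboundary is a linear condition, so we may extend scalars to $\mathbb C$. By Borel's density theorem for the $\mathbb Q$-simple group $\mathrm{Res}_{F/\mathbb Q}\mathrm{SO}(V)$, the group $\Gamma$ is Zariski dense in $\mathbf G=\prod_j\mathrm{SO}(V_j\otimes\mathbb C)$.

The Zariski closure $\mathbf H$ of the graph of $c$ in $\mathcal W^*\rtimes\mathbf G$ therefore surjects onto $\mathbf G$. The kernel is a $\mathbf G$-stable subspace of the irreducible representation $\mathcal W^*$. If it is zero, then $c$ extends to an algebraic cocycle of $\mathbf G$, which is a coboundary by complete reducibility.

Otherwise $\mathbf H=\mathcal W^*\rtimes\mathbf G$. This group is connected, so the graph of $c$ over a torsion-free subgroup $\Gamma'$ of finite index is still dense. Fix an equivariant $F$-isomorphism $\mathfrak{so}(V)\cong V$, and let $A(\gamma)$ correspond to $\gamma-\gamma^{-1}$. This vector is fixed by $\gamma$. The function
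$$(w,\gamma)\longmapsto(\operatorname{tr}\gamma_1-3)\,w(h_{A(\gamma)})$$
is regular and nonzero on $\mathbf H$. But it vanishes on the graph over $\Gamma'$, since every element of $\Gamma'$ is hyperbolic or unipotent. This is a contradiction. ∎

*Proof of (b).* Since $\Gamma$ is finitely generated, the period cocycle takes values in $\mathcal W_E^*\otimes T$ for some finite-dimensional $E$-subspace $T\subset\mathbb C/E$. By (a), each of its coordinates in a basis of $T$ satisfies the hypothesis of Lemma 11. So it is a coboundary. ∎

*Proof of (c).* Let $H$ be a cusp form of type $V$ and weight $\mathbf k+\frac12$. Applying Lemma 9 to $H\otimes\theta$, and then Lemma 10, shows that $H^\sigma$ is another such form for every $\sigma\in\mathrm{Aut}(\mathbb C/E)$. The space of all $H(\phi)$ is thus stable under $\mathrm{Aut}(\mathbb C/E)$. It is finite-dimensional, because a congruence subgroup fixes $\phi$.

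Choose indices $m^{(i)}$ and a basis $H_i(\phi)$ of this space with $c_{H_i}(m^{(i')},\phi)=\delta_{ii'}$. Given the indices, such a basis is unique. It is therefore fixed by $\mathrm{Aut}(\mathbb C/E)$ and has coefficients in $E$. For each $m$, the form
$$\omega_{m,\phi}-\sum_ic_{H_i}(m,\phi)\,\omega_{m^{(i)},\phi}$$
comes from a relation, so its class vanishes by (b). Hence
$$\sum_{m\gg0}[\omega_{m,\phi}]\,\mathbf q^m=\sum_i[\omega_{m^{(i)},\phi}]\,H_i(\phi).\qquad∎$$
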